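\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\Nodd}{N_{\mathrm{odd}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Even progressions and odd values]{Even progressions of regular partitions and odd values of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge2$, we determine which arithmetic progressions contain a subprogression on which the $m$-regular partition function $b_m$ is always even. The answer is an explicit finite union of residue classes modulo a power of 2, on which $b_m$ is also lacunary and self-similar modulo 2. In particular, writing $m=2^jm_0$ with $m_0$ odd, $b_m$ has an even progression if and only if $2^j>m_0$, or $m\equiv1\pmod 8$, or $m$ is one of 21 further values, the largest being 157. This proves the noncongruence conjecture of Keith and Zanello. We also prove their self-similarity conjectures for $m=9$ and $m=19$.

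Toward their density conjecture, we show that for arbitrarily large $X$, the partition function $p(n)$ is odd for at least $X^{(1+\sqrt5)/4-o(1)}$ integers $n\le X$. Here $(1+\sqrt5)/4=0.809\ldots$; the best previous exponent was $3/4$.
\end{abstract}

\maketitle

\section{Introduction and the Motivating Conjecture}

Put $f_j=\prod_{i\ge1}(1-q^{ji})$. Up to a power of $q$, an \emph{eta-quotient} is a finite product $\prod_\delta f_\delta^{r_\delta}$ with integer exponents $r_\delta$. Our two main examples generate the partitions and the \emph{$m$-regular} partitions:
$$\frac1{f_1}=\sum_{n\ge0}p(n)q^n,\qquad \frac{f_m}{f_1}=\sum_{n\ge0}b_m(n)q^n .$$

\begin{definition}
The \emph{odd density} of an integer sequence $c(n)$ is the natural density, if it exists, of the set of $n$ with $c(n)$ odd. The sequence is \emph{lacunary modulo 2} if this density is zero. An \emph{even progression} is a progression $An+B$, with $A>0$, such that $c(An+B)$ is even for all $n\ge0$.
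\end{definition}

Parkin and Shanks \cite{PaSh} conjectured that $p(n)$ has odd density $1/2$, and Radu \cite{Radu} proved that it has no even progression. Let $\Nodd(X)$ count the $n\le X$ with $p(n)$ odd. Bella\"iche, Green and Soundararajan \cite{BGS} showed that $\Nodd(X)\gg\sqrt X/\log\log X$, and Zheng removed the denominator in an appendix to \cite{OS}. The current record is the recent theorem of Wang \cite{Wang},
$$\Nodd(X)\gg \frac{X^{3/4}}{\log X\log\log X}.$$

The behavior of $b_m$ depends on $m$. Throughout, we write $m=2^jm_0$ with $m_0$ odd. Gordon and Ono \cite{GO} proved that $b_m$ is lacunary modulo 2 when $2^j>m_0$. Keith and Zanello \cite{KZ} studied the range $m\le28$ one value at a time. For $m=3,9,19,21,25$ they found families of even progressions, arising from lacunary subsequences or from self-similarities modulo 2. For
\begin{equation}\label{ten}
m\in\{6,10,14,15,18,20,22,26,27,28\}
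\end{equation}
they conjectured that no even progression exists \cite[Conjecture 15(1)]{KZ}. They later extended this prediction to every even $m$ with $2^j<m_0$ \cite[Conjecture 7]{KZ2}. Barman, Singh and Singh \cite{BSS} ruled out certain progressions, and Singh and Barman \cite{SB} proved the self-similarity conjectured for $m=25$.

The table compares our results with the closest earlier ones known to us.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline Question & Earlier work & This paper\\
\hline Even progressions of $b_m$ & individual values of $m$ \cite{KZ,KZ2} & all $m$\\
\hline Their nonexistence & certain progressions \cite{BSS} & all $m$, all progressions\\
\hline Self-similarity of $b_9$ & seven primes \cite{KZ,BSS} & exactly $p\equiv\pm1\pmod 9$\\
\hline Self-similarity of $b_{19}$ & $p=5,11$ \cite{KZ,BSS} & positive proportion of primes\\
\hline Exponent of $\Nodd(X)$ & $3/4$, for all $X$ \cite{Wang} & $0.809\ldots$, for arbitrarily large $X$\\
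\hline
\end{tabular}
\end{center}
\medskip

These questions are motivated by the following part of the main conjecture of \cite{KZ}.

\begin{conjecture}[{\cite[Conjecture 4(iv)]{KZ}}]\label{master}
An eta-quotient that has no even progression has odd density $1/2$ along every arithmetic progression.
\end{conjecture}

We do not prove Conjecture \ref{master}, which contains the Parkin--Shanks conjecture. We determine exactly which $b_m$ satisfy its hypothesis, and we move closer to its conclusion for $p(n)$.

Section \ref{listing} states the results, and Section \ref{back} collects the tools. The proofs occupy Sections \ref{nonpolarsec}--\ref{psec}, and the last section lists some open problems.

\section{Main Theorems and a Further Conjecture}\label{listing}

Congruences with no stated modulus are modulo 2. We write $v_\ell$ for the $\ell$-adic valuation and $\Z_2$ for the 2-adic integers.

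\medskip\noindent\emph{Case of arbitrary $m$:}

\begin{definition}\label{polardef}
Let $\mathcal S_m$ be the finite set of odd $s\ge1$ such that $2^js^2<m_0$ and $v_3(s)\le v_3(m)$. An integer $n$ is \emph{polar} for $m$ if, for some $s\in\mathcal S_m$,
\begin{equation}\label{polar}
24n+m-1\equiv m_0(2^js^2-m_0)\pmod{2^{v+3}},\qquad\text{where } v=v_2(2^js^2-m_0).
\end{equation}
\end{definition}

The polar integers form a finite union of residue classes modulo a power of 2.

\begin{theorem}\label{main}
Let $m\ge2$.
\begin{enumerate}
\item There is $c>0$ such that $b_m(n)$ is odd for only $O(x/(\log x)^c)$ nonpolar $n\le x$.
\item Let $0\le B<A$, and suppose that all terms of $An+B$ are nonpolar. Then a positive proportion of the primes $p\equiv1\pmod{24A}$ satisfy
$$\sum_{n\ge0}b_m\bigl(A(pn+\kappa)+B\bigr)q^n\equiv q^\kappa\sum_{n\ge0}b_m(An+B)q^{pn},$$
where $\kappa=(p-1)(24B+m-1)/(24A)$.
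\item Every progression containing a polar integer contains infinitely many $n$ with $b_m(n)$ odd.
\end{enumerate}
Consequently, a progression contains an even subprogression if and only if it contains a nonpolar integer.
\end{theorem}

\begin{corollary}\label{list}
For $m\ge2$, the function $b_m$ has an even progression if and only if $2^j>m_0$, or $m\equiv1\pmod8$, or $m$ appears in the following table.
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline $m$ & nonpolar $n$ & $m$ & nonpolar $n$\\
\hline $3,11,19$ & $0\bmod2$ & $29$ & $0,3\bmod4$\\
\hline $7,23$ & $1\bmod2$ & $37$ & $1,2\bmod4$\\
\hline $5$ & $0,1,2\bmod4$ & $45$ & $3\bmod4$\\
\hline $13$ & $0,2,3\bmod4$ & $53,85,101,133,149$ & $2\bmod4$\\
\hline $21$ & $0,1\bmod4$ & $61,77,109,125,157$ & $0\bmod4$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

In particular, no $m$ in \eqref{ten} admits an even progression. The same holds for every even $m$ with $2^j<m_0$, as predicted in \cite{KZ2}.

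For $m=9,17,25$, the polar integers are the single classes $2\bmod8$, $4\bmod16$ and $6\bmod8$, respectively. Thus clause (1) contains the lacunarity results of \cite{KZ} for $b_3$, $b_{21}$ and $b_{25}$. Clause (2), with $(m,A,B)=(19,2,0)$ and $\kappa=3(p-1)/8$, proves \cite[Conjecture 11]{KZ}. The primes in clause (2) come from the Chebotarev theorem and, unlike those in \cite{KZ}, are not explicit.

Clauses (1) and (2) are proved for all eta-quotients, which also gives the following.

\begin{corollary}\label{eight}
If $8$ divides $\sum\delta r_\delta$, then $\prod f_\delta^{r_\delta}$ has an even progression.
\end{corollary}

Theorem \ref{main} suggests a formula for the density. It agrees with the values $1/8$, $1/4$ and $1/4$ proposed in \cite{KZ} for $m=5$, $7$ and $21$.

\begin{conjecture}\label{density}
For every $m\ge2$, the odd density of $b_m$ is half the density of the polar integers.
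\end{conjecture}

\noindent\emph{Case $m=9$:}

Here we can identify the primes. The next theorem proves \cite[Conjecture 9]{KZ} together with its converse.

\begin{theorem}\label{nine}
Let $p>3$ be prime, let $\alpha\equiv-3^{-1}\pmod{2p}$ with $0<\alpha<2p$, and put $\beta=\lfloor2p/3\rfloor$. Then
$$\sum_{n\ge0}b_9(2pn+\alpha)q^n\equiv q^\beta\sum_{n\ge0}b_9(2n+1)q^{pn}$$
if and only if $p\equiv\pm1\pmod9$.
\end{theorem}

\noindent\emph{Case of the partition function:}

\begin{theorem}\label{golden}
Let $\alpha<(1+\sqrt5)/4$. For every sufficiently large $X$, there is $Y\in[X^{1/3},X]$ with $\Nodd(Y)>Y^\alpha$. In particular,
$$\limsup_{X\to\infty}\frac{\log\Nodd(X)}{\log X}\ge\frac{1+\sqrt5}{4}=0.809\ldots$$
\end{theorem}

This gains a power over Wang's bound somewhere in each interval $[X^{1/3},X]$. It does not improve that bound at every $X$.

\section{Background}\label{back}

We use the classical congruences
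\begin{equation}\label{theta}
f_j^2\equiv f_{2j},\qquad qf_{24}\equiv\sum_{\substack{x\ge1\\(x,6)=1}}q^{x^2},\qquad \Delta:=qf_1^{24}\equiv\sum_{\substack{r\ge1\\ r\text{ odd}}}q^{r^2}.
\end{equation}
With $q=e^{2\pi iz}$, put $\eta(z)=q^{1/24}f_1$. The form $\eta^8$ has weight 4, and $\SL$ acts on it through a character of order 3 that is trivial on $\pm\Gamma(3)$. Also, $\eta(3z)^8$ is a form on $\Gamma_0(9)$.

\subsection{Modular forms modulo 2}

We write $M_w(\Gamma)$ and $M_w^!(\Gamma)$ for the holomorphic and the weakly holomorphic forms of integer weight $w$. Fix a prime $\mathfrak p$ of $\overline{\mathbb Q}$ above 2, with residue field $\F=\overline{\F}_2$. A form $f$ is \emph{integral} if its coefficients lie in a number field and are $\mathfrak p$-integral. In that case $\bar f$ denotes its reduction.

For odd $L\ge3$, take the connected modular curve of full level $L$ over $\F$, and remove the cusps and the supersingular points. Let $R_L$ be the coordinate ring of what remains. We embed $R_L$ in $\F((q^{1/L}))$ by $q$-expansion.

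\begin{theorem}[\cite{Igusa,Katz}]\label{katz}
Let $L\ge3$ be odd.
\begin{enumerate}
\item The ring $R_L$ is \'etale over $\F[\Delta,\Delta^{-1}]$, and $\SL$ acts on $R_L$ by ring automorphisms fixing this subring.
\item If $f\in M_w^!(\Gamma(L))$ is integral, then $\bar f\in R_L$. For each $\gamma\in\SL$, the form $f|\gamma$ is integral and reduces to $\bar f|\gamma$.
\item If $h\in R_L$ and no $h|\gamma$ has a term with negative exponent, then $h=\bar f$ for an integral $f\in M_w(\Gamma(L))$ of some weight $w\ge2$.
\end{enumerate}
\end{theorem}

In (1), note that $1/\Delta$ is the $j$-invariant modulo 2. Part (2) is the $q$-expansion principle \cite[\S1.6]{Katz}, applied after dividing by a power of the Hasse invariant, whose $q$-expansions are all 1. Part (3) is \cite[Theorem 1.7.1]{Katz}, applied after multiplying by such a power.

At even level we need the following result. It extends from holomorphic to weakly holomorphic forms upon multiplying by a power of $\Delta$.

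\begin{theorem}[{\cite[VII, Corollaire 3.12]{DR}}]\label{dr}
If $f\in M^!_w(\Gamma_1(N))$ has integer coefficients and $\gamma\in\Gamma_0(N)$, then $f|\gamma$ is integral.
\end{theorem}

We also use Serre's theorem. The version for $\Gamma_1(N)$ follows from the version with characters, which holds to every modulus, by decomposing $f$.

\begin{theorem}[{\cite[\S4.7 and \S6.4]{Serre}}]\label{serre}
Let $f=\sum a(n)q^n\in M_w(\Gamma_1(N))$ be integral, with $w\ge1$. There is $c>0$ such that $a(n)\not\equiv0\pmod{\mathfrak p}$ for only $O(x/(\log x)^c)$ integers $n\le x$. For each $Q\ge1$, a positive proportion of the primes $p\equiv1\pmod{QN}$ satisfy $a(pn)\equiv a(n/p)\pmod{\mathfrak p}$ for all $n$, where $a(n/p)=0$ if $p\nmid n$.
\end{theorem}

All exponents of elements of $R_L$ have odd denominator, so they lie in $\Z_2$. A \emph{square class} is a set $C=e(1+8\Z_2)$ with $e\in\Z_2$ nonzero. Recall that $1+8\Z_2$ is the group of squares of units. We write $h_C$ for the sum of those terms of a series $h$ whose exponents lie in $C$. The next lemma says that this dissection acts in the same way at every cusp.

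\begin{lemma}\label{sieve}
If $h\in R_L$ and $C$ is a square class, then $h_C\in R_L$, and $h_C|\gamma=(h|\gamma)_C$ for all $\gamma\in\SL$.
\end{lemma}

\begin{proof}
Let $C=e(1+8\Z_2)$ and $Q=2^{v_2(e)+3}$, so that $C=e+Q\Z_2$. Since $R_L$ is \'etale over $\F[\Delta,\Delta^{-1}]$, it is generated by $1,\Delta,\dots,\Delta^{Q-1}$ as a module over its subring of $Q$th powers. Thus we can write
$$h=\sum_{i=0}^{Q-1}\Delta^ih_i^Q,\qquad h_i\in R_L.$$
By \eqref{theta}, the exponents of $\Delta^i$ lie in $i(1+8\Z_2)$. Those of $h_i^Q$ lie in $Q\Z_2$. Both $C$ and its complement are stable under multiplication by $1+8\Z_2$ and translation by $Q\Z_2$. Hence $h_C=\Delta^ih_i^Q$ for the unique $i$ that lies in $C$. The same argument applied to $h|\gamma=\sum\Delta^i(h_i|\gamma)^Q$ gives $(h|\gamma)_C=\Delta^i(h_i|\gamma)^Q=h_C|\gamma$.
\end{proof}

\subsection{Polar exponents}

Let $F=\prod f_\delta^{r_\delta}=\sum c(n)q^n$, and put $\rho=\sum\delta r_\delta$. Write each $\delta$ as $2^{v_2(\delta)}\delta_0$. The form
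$$\Phi(z)=\prod_\delta\eta(\delta_0z)^{2^{v_2(\delta)+3}r_\delta}\equiv\sum_{n\ge0}c(n)q^{8n+\rho/3}$$
is weakly holomorphic on $\Gamma(L)$, where $L=3\operatorname{lcm}(\delta_0)$ is odd.

The \emph{polar exponents} of $F$ are the negative exponents that occur in some $\bar\Phi|\gamma$. There are finitely many of them, and their square classes are the \emph{polar classes}. We call an integer $n$ \emph{polar} if $8n+\rho/3$ lies in a polar class. This condition is periodic in $n$, with period a power of 2. It agrees with Definition \ref{polardef} by the following lemma.

\begin{lemma}\label{poles}
The polar exponents of $f_m/f_1$ are the numbers
$$e_s=\frac{2^js^2-m_0}{3m_0},\qquad s\in\mathcal S_m.$$
Moreover, $e_s$ occurs in $\bar\Phi|\mat10d1$ for $d=3^{v_3(s)}$.
\end{lemma}

\begin{proof}
Here $\Phi=\eta(m_0z)^{2^{j+3}}/\eta(z)^8$. Let $\gamma\in\SL$, and let $d$ be the gcd of $m_0$ and the lower left entry of $\gamma$. Then $\mat{m_0}001\gamma=\gamma'\mat db0{m_0/d}$ for some $\gamma'\in\SL$ and $b\in\Z$. So $\eta(m_0z)^8|\gamma$ is a $\mathfrak p$-unit times $\eta\bigl(d(dz+b)/m_0\bigr)^8$. By \eqref{theta}, there are nonzero $\zeta_x\in\F$ such that
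$$\bar\Phi|\gamma=\Biggl(\sum_{x\ge1,\ (x,6)=1}\zeta_x\,q^{2^jd^2x^2/(3m_0)}\Biggr)\Biggl(\sum_{i\ge0}p(i)q^{8i-1/3}\Biggr).$$
Only $i=0$ can give a negative exponent. The negative exponents are therefore exactly the $e_s$ with $s=dx$ and $2^js^2<m_0$. A positive integer $s$ has the form $dx$, with $d\mid m_0$ and $(x,6)=1$, precisely when $s$ is odd and $3^{v_3(s)}\mid m_0$. In that case we may take $d=3^{v_3(s)}$.
\end{proof}

Since $m_0^2\in1+8\Z_2$, the condition $8n+(m-1)/3\in e_s(1+8\Z_2)$ is indeed \eqref{polar}.

\section{Case of Nonpolar Progressions}\label{nonpolarsec}

Removing poles by a dissection and then applying Serre's theorem is a familiar strategy for odd moduli; see Treneer \cite{Treneer}. Serre's theorem also underlies the self-similarities of \cite{SB}. Lemma \ref{sieve} supplies the right dissection modulo 2.

\begin{proposition}\label{general}
Let $F=\sum c(n)q^n$ be an eta-quotient.
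\begin{enumerate}
\item There is $c>0$ such that $c(n)$ is odd for only $O(x/(\log x)^c)$ nonpolar $n\le x$.
\item Let $0\le B<A$, and suppose that all terms of $An+B$ are nonpolar. Put $a(n)=c(An+B)$ for integers $n\ge0$, and $a(n)=0$ otherwise. Then a positive proportion of the primes $p\equiv1\pmod{24A}$ satisfy
\begin{equation}\label{selfsim}
a(pn+\kappa)\equiv a\bigl((n-\kappa)/p\bigr)\quad\text{for all }n\in\Z,
\end{equation}
where $\kappa=(p-1)(24B+\rho)/(24A)$.
\item Every progression containing a nonpolar integer contains an even subprogression.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c^*(n)=c(n)$ if $n$ is a nonpolar nonnegative integer, and $c^*(n)=0$ otherwise. Summing over the distinct polar classes $C$, let
$$H=\bar\Phi-\sum_C\bar\Phi_C=\sum_nc^*(n)q^{8n+\rho/3}.$$
By Lemma \ref{sieve}, $H\in R_L$, and $H|\gamma$ is obtained from $\bar\Phi|\gamma$ by deleting the terms in polar classes. So no $H|\gamma$ has a negative exponent. By Theorem \ref{katz}(3), $H=\bar f$ for a holomorphic form $f$ on $\Gamma(L)$. We apply Theorem \ref{serre} to $f(Lz)\in M_w(\Gamma_1(L^2))$, which gives (1) at once.

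For (2), take $Q=24A$ in that theorem. For one of the resulting primes $p$, put $\beta=(p-1)\rho/24$. Since $p(24n+\rho)=24(pn+\beta)+\rho$, we obtain
$$c^*(pn+\beta)\equiv c^*\bigl((n-\beta)/p\bigr)\quad\text{for all }n\in\Z.$$
Now replace $n$ by $An+B$. The identities
$$p(An+B)+\beta=A(pn+\kappa)+B,\qquad An+B-\beta=A(n-\kappa)+pB$$
give \eqref{selfsim}.

For (3), periodicity lets us pass to a subprogression all of whose terms are nonpolar. By \eqref{selfsim}, $a(p^2n+pr+\kappa)$ is then even for all $n$ whenever $r\not\equiv\kappa\pmod p$.
\end{proof}

Taking $F=f_m/f_1$ and $\rho=m-1$ proves clauses (1) and (2) of Theorem \ref{main}, and one direction of its last assertion.

\begin{proof}[Proof of Corollary \ref{eight}]
If $8\mid\rho$, then $v_2(8n+\rho/3)$ is unbounded. There are only finitely many polar classes, so some $n$ is nonpolar, and Proposition \ref{general}(3) applies.
\end{proof}

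\section{Case of Polar Progressions}

We follow the plan of Radu's proof for $p(n)$ \cite{Radu}: first spread a hypothetical congruence over a larger set, and then find a pole that survives on that set. The first step is his argument; see also Raum \cite{Raum}.

\begin{lemma}\label{spread}
Let $G=\sum g(N)q^N\in M^!_w(\Gamma_0(D))$ have integer coefficients, and let $(u,A)=1$. If $g(N)$ is even for all $N\equiv r\pmod A$, then it is even for all $N\equiv ru^2\pmod A$.
\end{lemma}

\begin{proof}
Put $T_x=\mat1x01$. The part of $G$ with exponents congruent to $r$ modulo $A$ is
$$G_r=\frac1A\sum_{t\bmod A}e^{-2\pi irt/A}\,G|T_{t/A}.$$
For $\gamma=\mat abcd\in\Gamma_0(DA^2)$, direct multiplication shows that $T_{t/A}\,\gamma\,T_{-td^2/A}\in\Gamma_0(D)$. Hence $G_r|\gamma=G_{ra^2}$. In particular, $G_r\in M^!_w(\Gamma_1(DA^2))$. Choose $\gamma$ with $a\equiv u\pmod A$, and apply Theorem \ref{dr} to $G_r/2$.
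\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that the claim fails. Passing to a subprogression, we find a polar $n_1$ and a modulus $A$ such that $b_m(n)$ is even for all $n\ge0$ with $n\equiv n_1\pmod A$. Put $e_1=8n_1+(m-1)/3$, and let $C=e_1(1+8\Z_2)$, a polar class. Let $M$ be the largest divisor of $A$ that is prime to 6 if $3\mid m$, and the largest odd divisor of $A$ otherwise.

We claim that
\begin{equation}\label{larger}
b_m(n)\equiv0\quad\text{whenever}\quad 8n+(m-1)/3\in C\ \text{ and }\ n\equiv n_1\pmod M.
\end{equation}
For such an $n$, put $N=24n+m-1$ and $N_1=24n_1+m-1$. Then $N/N_1$ is the square of a 2-adic unit, and $N\equiv N_1\pmod{24M}$. If $3\mid m$, then $N\equiv N_1\equiv-1\pmod3$, so $N/N_1$ is also the square of a 3-adic unit. By the Chinese Remainder Theorem, $N\equiv N_1u^2\pmod{24A}$ for some $u$ prime to $24A$. Now \eqref{larger} follows from Lemma \ref{spread}, applied with modulus $24A$ to $G=\Phi(3z)\in M_w^!(\Gamma_0(9m_0))$.

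All exponents of $\Phi$ lie in $e_1+\Z$. Its terms with exponents in $e_1+M\Z$ therefore add up to
$$\Psi(z)=\frac1M\sum_{t=0}^{M-1}e^{-2\pi ie_1t/M}\,\Phi(z+t/M),$$
an integral form of odd level $LM^2$. Statement \eqref{larger} says that $\bar\Psi_C=0$. By Lemma \ref{sieve}, no $\bar\Psi|\gamma$ has a term with exponent in $C$.

Let $e_s$ be the least polar exponent in $C$. Put $d=3^{v_3(s)}$ and $\gamma=\mat10d1$. We have $(d,M)=1$, because $d>1$ only when $3\mid m$. Thus $\gcd(M+td,Md)=\gcd(t,M)=:g_t$, and
$$\mat Mt0M\gamma=\gamma_t\mat{g_t}{*}{0}{M^2/g_t}\quad\text{for some }\gamma_t\in\SL.$$
So $\Phi(z+t/M)|\gamma$ is obtained from $\Phi|\gamma_t$ by multiplying each coefficient by a $\mathfrak p$-unit and each exponent by $(g_t/M)^2$.

If $t\ne0$, then $(M/g_t)^2$ is an odd square greater than 1. A nonzero contribution of this $t$ to the coefficient of $q^{e_s}$ in $\bar\Psi|\gamma$ would make $e_s(M/g_t)^2$ a polar exponent. That exponent lies in $C$ and is less than $e_s$, which is impossible. The contribution of $t=0$ is nonzero by Lemma \ref{poles}. Hence $q^{e_s}$ occurs in $\bar\Psi|\gamma$, a contradiction.
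\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{list}]
We must decide when a nonpolar integer exists. If $2^j>m_0$, then $\mathcal S_m$ is empty. If $m$ is even and $2^j<m_0$, then $1\in\mathcal S_m$. For $s=1$ we have $v=0$, and \eqref{polar} holds for every $n$. If $m\equiv1\pmod8$, then Corollary \ref{eight} applies.

In the remaining cases $m$ is odd, and $v=v_2(m-1)\in\{1,2\}$ for every $s$. Dividing \eqref{polar} by 8, and using $m\equiv1$ and $3\equiv-1\pmod{2^v}$, we can rewrite it as
$$n\equiv\frac{m^2-1}{8}-\frac{s^2-1}{8}\pmod{2^v}.$$
For $s=1,3,5,7,9,11,13$, the residues of $(s^2-1)/8$ modulo 4 are $0,1,3,2,2,3,1$.

If $m\equiv3\pmod4$, then both classes modulo 2 are polar exactly when $\mathcal S_m$ contains 3 or 5. This means that $m>25$, or that $3\mid m$ and $m>9$.

If $m\equiv5\pmod8$, then all four classes modulo 4 are polar exactly when $\mathcal S_m$ contains 7 and at least one of 3 and 13. This means that $m>169$, or that $3\mid m$ and $m>49$.

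The values of $m$ left over, and their missing classes, are those in the table.
\end{proof}

\section{Case $m=9$}

\begin{proof}[Proof of Theorem \ref{nine}]
The dissection of Xia and Yao \cite{XY} gives $\sum b_9(2n+1)q^n\equiv f_1f_9^2/f_3$. Hence
$$g:=\frac{\eta(3z)\eta(27z)^2}{\eta(9z)}\equiv\sum_{n\ge0}b_9(2n+1)q^{3n+2}.$$
The standard criteria for eta-quotients (see \cite[Section 3]{KZ}) show that $g\in M_1(\Gamma_0(81),\chi)$, where $\chi=\left(\frac{\cdot}{3}\right)$.

Let $\psi$ be a cubic character modulo 9, and put $a(n)=\sum_{d\mid n}\psi(d)\bar\psi(n/d)\in\Z$. The weight one Eisenstein series
$$E_1=\sum_{n\ge1}\sum_{d\mid n}(\chi\psi)(d)\,\bar\psi(n/d)\,q^n,\qquad E_2=\sum_{n\ge1}\sum_{d\mid n}\psi(d)\,(\chi\bar\psi)(n/d)\,q^n$$
lie in the same space as $g$ \cite[\S4.8]{DS}. Their $n$th coefficients differ by the factor $\chi(n)$, and they vanish when $3\mid n$. So $(E_1-E_2)/2$ consists of the terms of $E_1$ with $n\equiv2\pmod3$, and it is congruent to $\sum_{n\ge0}a(3n+2)q^{3n+2}$. Both this series and $g$ are congruent to $q^2+q^5+q^8+O(q^{11})$. The Sturm bound \cite{Sturm} for this space is 9, so
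$$b_9(2n+1)\equiv a(3n+2)\quad\text{for all }n\ge0.$$

Write $3\alpha+1=2pe$ with $e\in\{1,2\}$. Then $3\beta+e=2p$, and the congruence in the theorem says that $a(pN)\equiv a(N/p)$ for all positive $N\equiv e\pmod3$. Now $a(pN)+a(N/p)=a(p)a(N)$, and $a(1)$ and $a(2)$ are odd. Hence the congruence holds if and only if $a(p)=\psi(p)+\bar\psi(p)$ is even, that is, if and only if $p\equiv\pm1\pmod9$.
\end{proof}

\section{Case of the Partition Function}\label{psec}

In this section all identities hold in $\F_2((q))$. The variable $r$ runs over odd positive integers, and $h$ denotes a positive integer prime to 6. Put $u=qf_{24}$. By \eqref{theta},
$$u=\sum_{x\ge1,\ (x,6)=1}q^{x^2},\qquad u^3=\sum_rq^{3r^2},\qquad u^{-1}=\sum_N\xi(N)q^N,$$
where $\xi(24n-1)=p(n)\bmod2$ and all other $\xi(N)$ are zero. Define
$$F_h=q^{-h}+\sum_{n\ge1}\Biggl(\sum_{d\mid(h,n)}\xi(hn/d^2)\Biggr)q^n.$$
All exponents of $F_h$ are congruent to $-h$ modulo 24.

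The use of these series, and of their products with powers of $u$, is due to Wang \cite{Wang}. Identity \eqref{source} below is a variant of one of his. The new ingredient is identity \eqref{transfer} with $K$ growing. If odd values of $p(n)$ are scarce at one scale, we can choose $K$ so that the left side of \eqref{transfer} has many terms and almost no cancellation. This forces many odd values at a larger scale.

The first lemma is classical, and it is proved for prime $h$ in \cite{Wang}.

\begin{lemma}\label{faber}
The series $F_h$ is a polynomial in $u^{-1}$ with no constant term.
\end{lemma}

\begin{proof}
Let $t=q^{1/3}$ and $\mathcal J=E_4/\eta^8=\sum \mu(N)t^N=t^{-1}+248t^2+\cdots$, where $E_4\equiv1$ is the Eisenstein series of weight 4. The function $\mathcal J$ is invariant under $S=\mat0{-1}10$ and under $\pm\Gamma(3)$, and its exponents $N$ are $-1$ modulo 3. Consider
$$\mathcal J_h=\sum_{ad=h}\ \sum_{b\bmod d}\mathcal J\Bigl(\frac{az+3b}{d}\Bigr)=t^{-h}+\sum_{n\ge1}\ \sum_{a\mid(h,n)}\frac ha\,\mu(hn/a^2)\,t^n.$$
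The matrices $\mat a{3b}0d$ represent the orbits of $\pm\Gamma(3)$ on the integer matrices of determinant $h$ that are diagonal modulo 3. Conjugation by $S$ permutes these orbits, so $\mathcal J_h$ is invariant under $S$. Its exponents in $t$ are $-h$ modulo 3.

Subtract from $\mathcal J_h$ an integer combination of the powers $\mathcal J^i$, with $0<i\le h$ and $i\equiv h\pmod3$, so that the difference is $O(t)$. The cube of the difference is invariant under $\SL$, is holomorphic, and vanishes at infinity. Hence it is zero. Finally, replace $t$ by $q$ and reduce modulo 2. This sends $\mathcal J$ to $u^{-1}$ and $\mathcal J_h$ to $F_h$.
\end{proof}

\begin{lemma}\label{identities}
If $K\ge4$ is a power of $2$, then
\begin{equation}\label{transfer}
u^3F_h(q^K)=\sum_{3r^2<Kh}F_{Kh-3r^2}.
\end{equation}
If $h\equiv5\pmod{24}$ is prime, then
\begin{equation}\label{source}
u^{12}F_h=u^7+\sum_{12r^2<h}F_{h-12r^2}.
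\end{equation}
Moreover, $q^n$ occurs in $u^7$ for every prime $n\equiv7\pmod{24}$.
\end{lemma}

\begin{proof}
A polynomial in $u^{-1}$ is determined by its terms with exponent at most 0. By Lemma \ref{faber}, $u^3F_h(q^K)=u^3F_h^K$ is such a polynomial, and those terms are the $q^{3r^2-Kh}$ with $3r^2<Kh$. This proves \eqref{transfer}.

For \eqref{source}, write $F_h=\sum_{a\ge1}\phi_au^{-a}$. Comparing exponents modulo 24 shows that only $a\equiv5\pmod{24}$ can occur. So $u^{12}F_h-\phi_5u^7$ is a polynomial in $u^{-1}$, and as before it equals the sum in \eqref{source}. It remains to show that $\phi_5=1$.

No nonzero power of $u$ has a constant term, since it arises from a series with odd exponents by a substitution $q\to q^{2^i}$. Thus $\phi_5$ is the constant term of $u^5F_h$. This is the coefficient of $q^h$ in $u^5=u\cdot u^4=\sum q^{x^2+4y^2}$, where $x$ and $y$ are positive and prime to 6. The prime $h$ has exactly one representation $x^2+4y^2$ with $x,y>0$, and $h\equiv5\pmod{24}$ forces $(xy,6)=1$. Hence $\phi_5=1$.

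Similarly, $u^7=u^4\cdot u^3=\sum q^{4y^2+3r^2}$. A prime $n\equiv7\pmod{24}$ has exactly one representation $x^2+3r^2$ in positive integers. In it, $r$ is odd and $x=2y$ with $(y,6)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golden}]
Put $\alpha_0=(1+\sqrt5)/4$. We may assume that $4/5\le\alpha<\alpha_0$. Set
$$\beta=\frac{\alpha+\alpha_0}{2},\qquad\varepsilon=\frac{\alpha_0-\beta}{2},\qquad J=\lceil2/\varepsilon\rceil.$$
Implied constants depend only on $\alpha$. Suppose that $X$ is large and that $\Nodd(Y)\le Y^\alpha$ for all $Y\in[X^{1/3},X]$. Define real numbers $A$ and $B$ by $B=A^{\sqrt5}$ and $2^JA^3B=X$. These choices give
\begin{equation}\label{exponents}
(AB)^{\alpha_0}=A^{3/2}B^{1/2},\qquad (A^3B)^{\alpha_0}=A^2B.
\end{equation}
Let $w_h(y)$ be the number of terms of $F_h$ with exponent in $[1,y]$, and put $W(x,y)=\sum_{h\le x}w_h(y)$.

\medskip\noindent\emph{Step 1: an upper bound.} We claim that
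\begin{equation}\label{upper}
W(x,y)\ll(xy)^\beta\quad\text{whenever }AB\le xy\le X.
\end{equation}
Put $Z=xy$. If $q^n$ occurs in $F_h$ with $n\ge1$, then $h=dh'$ and $n=dn'$ for some $d,h',n'$ with $\xi(h'n')=1$. The values $d>Z^{1/5}$ account for at most $\sum_{d>Z^{1/5}}Z/d^2\ll Z^{4/5}$ pairs $(h,n)$.

If $d\le Z^{1/5}$, then $Z/d^2\ge(AB)^{3/5}\ge X^{1/3}$, because $AB\gg X^{0.61}$. So there are at most $(Z/d^2)^\alpha$ possible products $h'n'$. By the divisor bound, each has $O(Z^{\beta-\alpha})$ factorizations. Summing over $d$ proves \eqref{upper}.

\medskip\noindent\emph{Step 2: the size of a typical $F_h$.} There are $\gg A/\log A$ primes $h\le A$ with $h\equiv5\pmod{24}$. For each of them, count the terms of \eqref{source} with exponent in $[1,B]$. By the last assertion of Lemma \ref{identities},
$$\frac B{\log B}\ll\sqrt B\,\bigl(w_h(B)+1\bigr)+\sum_{12r^2<h}w_{h-12r^2}(B).$$
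By \eqref{upper} and \eqref{exponents}, the total of the last sum over all these $h$ is at most
$$\sqrt A\,W(A,B)\ll A^2B^{1/2}=AB\cdot A^{1-\sqrt5/2}=o\bigl(AB/\log^2A\bigr).$$
Hence $w_h(B)\gg\sqrt B/\log B$ for all but $o(A/\log A)$ of these primes.

In the other direction, \eqref{upper} and \eqref{exponents} give $W(A,2^JB)\ll A^{3/2-6\varepsilon}B^{1/2}$. So $w_h(2^JB)>A^{1/2-4\varepsilon}B^{1/2}$ for only $O(A^{1-2\varepsilon})$ values of $h\le A$. We conclude that there is a set $P$ of $\gg A/\log A$ primes $h\le A$, all prime to 6, with
\begin{equation}\label{typical}
\frac{\sqrt B}{\log B}\ll w_h(B)\le w_h(2^JB)\le A^{1/2-4\varepsilon}B^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: a product with little cancellation.} Fix $h\in P$. Since $1\le w_h(B)\le w_h(2^JB)\le A^2$, there is $B'\in\{B,2B,\dots,2^{J-1}B\}$ such that
$$\lambda:=w_h(2B')\le A^\varepsilon w_h(B').$$
Let $K$ be the power of 2 with
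$$A^{6\varepsilon}\lambda^2/B\le K<2A^{6\varepsilon}\lambda^2/B.$$
By \eqref{typical}, we have $4\le K\le A$.

Let $\mathcal E$ be the set of exponents of $F_h$ that are at most $2B'$. It includes $-h$, so $|\mathcal E|=\lambda+1$. For $n\le2KB'$, the coefficient of $q^n$ in $u^3F_h(q^K)$ is the parity of the number of representations
$$n=Kx+3r^2,\qquad x\in\mathcal E.$$
Consider the pairs $(x,r)$ with $x\in\mathcal E$, $1\le x\le B'$ and $3r^2\le KB'$. Each represents some $n\in[1,2KB']$, and their number is
$$\gg w_h(B')\sqrt{KB}\ge\lambda^2A^{2\varepsilon}.$$
If such a pair is not the only representation of its $n$, then $3(r-r')(r+r')=K(x'-x)$ for some $r'$ and some $x'\in\mathcal E$ with $x'\ne x$. For given $x$ and $x'$, the divisor bound leaves $O(A^\varepsilon)$ choices of $(r,r')$. Thus only $O(\lambda^2A^\varepsilon)$ of our pairs are affected.

It follows that $u^3F_h(q^K)$ has $\gg\lambda^2A^{2\varepsilon}\gg KBA^{-4\varepsilon}$ terms with exponent in $[1,2^JKB]$. By \eqref{transfer},
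\begin{equation}\label{row}
\sum_{3r^2<Kh}w_{Kh-3r^2}(2^JKB)\gg KBA^{-4\varepsilon}.
\end{equation}

\medskip\noindent\emph{Step 4: summing over $h$.} There are $O(\log A)$ possible values of $K$, so one value is shared by $\gg A^{1-\varepsilon}$ primes in $P$. We sum \eqref{row} over these primes.

Fix an index $h'\le KA$, and suppose that $h'=Kh-3r^2$. Then $r\le\sqrt{KA}$ and $3r^2\equiv-h'\pmod K$. Since $r$ is odd, it lies in one of at most four classes modulo $K$, and it determines $h$. So $h'$ occurs at most $4(\sqrt{A/K}+1)\le8\sqrt{A/K}$ times. We obtain
$$W(KA,2^JKB)\gg K^{3/2}A^{1/2-5\varepsilon}B.$$
On the other hand, $2^JK^2AB\le X$, so \eqref{upper} bounds the left side by $O\bigl((K^2AB)^\beta\bigr)$. As $2\beta>3/2$ and $K\le A$, comparing the two bounds gives
$$A^{2-5\varepsilon}B\ll(A^3B)^\beta.$$
By \eqref{exponents}, the right side equals $A^2B\cdot(A^3B)^{-2\varepsilon}$, which is at most $A^{2-10\varepsilon}B$. This is a contradiction for large $X$.
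\end{proof}

\section{Future Directions}

Theorem \ref{main} locates all even progressions of the regular partitions. On the polar classes, however, it gives no positive density, and Conjectures \ref{master} and \ref{density} remain open. The following intermediate problems may be more accessible.
\begin{enumerate}
\item Prove that $\Nodd(X)\gg X^{3/4+c}$ for some $c>0$ and \emph{all} large $X$. Our argument needs odd values to be scarce at two scales, because Step 3 requires most integers to have at most one representation. A lower bound for the number of terms of $u^3F_h(q^K)$ when $K$ is smaller would be the natural next step.
\item Prove that the upper limit in Theorem \ref{golden} equals 1.
\item Extend Theorem \ref{golden} to each polar progression of $b_m$.
\item Decide whether every eta-quotient has an odd coefficient in every progression that contains a polar integer. Our proof for $b_m$ uses the location of the poles given by Lemma \ref{poles}.
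\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BSS} R. Barman, A. Singh and G. Singh, \emph{Arithmetic properties of certain $t$-regular partitions}, arXiv:2209.01639.
\bibitem{BGS} J. Bella\"iche, B. Green and K. Soundararajan, \emph{Nonzero coefficients of half-integral weight modular forms mod $\ell$}, Res. Math. Sci. 5 (2018).
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer (1973), 143--316.
\bibitem{DS} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.
\bibitem{GO} B. Gordon and K. Ono, \emph{Divisibility of certain partition functions by powers of primes}, Ramanujan J. 1 (1997), 25--34.
\bibitem{Igusa} J. Igusa, \emph{Kroneckerian model of fields of elliptic modular functions}, Amer. J. Math. 81 (1959), 561--577.
\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer (1973), 69--190.
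\bibitem{KZ} W. J. Keith and F. Zanello, \emph{Parity of the coefficients of certain eta-quotients}, J. Number Theory 235 (2022), 275--304; arXiv:2010.09881.
\bibitem{KZ2} W. J. Keith and F. Zanello, \emph{Parity of the coefficients of certain eta-quotients, II: The case of even-regular partitions}, arXiv:2302.00708.
\bibitem{OS} K. Ono and A. Swaminathan, \emph{Parity of the partition function in quadratic progressions}, with an appendix by Q.-Y. Zheng, arXiv:2509.09553.
\bibitem{PaSh} T. R. Parkin and D. Shanks, \emph{On the distribution of parity in the partition function}, Math. Comp. 21 (1967), 466--480.
\bibitem{Radu} C.-S. Radu, \emph{A proof of Subbarao's conjecture}, J. Reine Angew. Math. 672 (2012), 161--175.
\bibitem{Raum} M. Raum, \emph{Congruences on square-classes for the partition function}, arXiv:1911.04925.
\bibitem{Serre} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. 22 (1976), 227--260.
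\bibitem{SB} A. Singh and R. Barman, \emph{Proofs of some conjectures of Keith and Zanello on $t$-regular partition}, arXiv:2201.07046.
\bibitem{Sturm} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer (1987), 275--280.
\bibitem{Treneer} S. Treneer, \emph{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. 93 (2006), 304--324.
\bibitem{Wang} L. Wang, \emph{New lower bounds for even and odd values of the partition function}, arXiv:2611.10899.
\bibitem{XY} E. X. W. Xia and O. X. M. Yao, \emph{Parity results for 9-regular partitions}, Ramanujan J. 34 (2014), 109--117.
\end{thebibliography}

\end{document}
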